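\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Quantum diffusion of a kicked particle in a square well: Mismatched Length Scales and the Absence of Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle in an infinite square well, kicked periodically by a standing wave, is a non-KAM version of the kicked rotor whenever the ratio $R$ of the well width to the wavelength is not an integer. Numerical studies have found that its quantum diffusion saturates. We consider the mean square change $\Delta(t)$ of the level number after $t$ kicks, averaged over the initial level, and prove that it does not saturate. For every non-integer $R$, every nonzero field strength $k$ and every nonresonant period, $\limsup\Delta(t)/t^{1/2}>0$, and the time average of $\Delta$ exceeds a multiple of $t^{1/5}/\ln t$ at all large times. In the weak field limit, with $kt$ fixed, we obtain $\Delta$ exactly. The limiting function saturates for integer $R$ and grows as $|kR\sin\pi R|^{3/2}t^{1/2}$ otherwise. We also show that for non-integer $R$ the quasienergy states cannot have a finite mean square width, and that none of them has an exponential tail.
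\end{abstract}

\maketitle

\section{Introduction}

The suppression of classical diffusion by interference is among the best known effects in quantum chaos. It was discovered in the kicked rotor \cite{casati}, related to Anderson localization \cite{fgp}, and observed with cold atoms \cite{moore}. It has been proved for weak analytic kicks and typical parameters \cite{bourgain}. Localization at all couplings was recently proved for the nearest neighbour form of the associated lattice model \cite{shiwen}. Unlimited energy growth is known at the quantum resonances \cite{izrailev,dana} and for exceptional periods lying extremely close to them \cite{guarneri,debievre}.

Less is known when the force is discontinuous and the KAM theorem does not apply. Localization in such a map was studied by Borgonovi \cite{borgonovi}. Hu {\it et al.} \cite{hu} examined a kicked particle in an infinite well and reported power-law localized states at weak fields. Sankaranarayanan, Lakshminarayan and Sheorey \cite{sls} introduced the ratio $R$ of well width to field wavelength, which interpolates between the rotor (integer $R$) and non-KAM dynamics. Their computations indicated that $R$ controls localization, that the tails of converged states remain exponential, and that the energy saturates, at a higher value for non-integer $R$. The matrix elements of the kick in this system decay with the second power of the distance. Liu, Cheng and Chen \cite{liu} found numerically that such a decay is fast enough to suppress diffusion from the ground state completely. For lattices with independent random energies and this decay, pure point spectrum at all disorders is now a theorem \cite{jiangshi}.

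In this paper we prove that $R$ does more than set the saturation level. Classical diffusion is defined by an average over initial conditions. When the corresponding average is taken in the quantum well, saturation is absent for every non-integer $R$. The result needs no assumption on the field strength and no Diophantine condition on the period. We know of no earlier power-law lower bound for this system at typical periods.

The exponent can be guessed by counting resonant pairs, in the manner of Mott and Levitov \cite{mott,levitov}. Two levels a distance $l$ apart are coupled with strength of order $k/l^2$, and so are resonant with probability of order $k/l^2$. A resonant pair contributes $l^2$ to the mean square displacement once $t$ exceeds $l^2/k$. Summing over $l<(kt)^{1/2}$ gives $k^{3/2}t^{1/2}$. This is only a heuristic. At finite $k$ the unperturbed levels are strongly mixed, and the phases are deterministic, so that nothing makes different resonances independent. Our proof replaces independence by exact identities for the averaged dynamics. It assumes nothing about the eigenstates.

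\section{Classical System}

The particle has unit mass and is confined to $|x|<a$, where its Hamiltonian is
\begin{equation}
H=\frac{p_x^2}{2}+\epsilon\cos\frac{2\pi x}{\lambda}\sum_{n}\delta(n-t/T_0).
\end{equation}
Put $R=2a/\lambda$. In scaled variables, and up to signs that record the bounces, the motion from kick to kick is the generalized standard map \cite{sls}
\begin{equation}
P'=P+\frac{K}{2\pi}\sin 2\pi RX,\qquad X'=X+P'\pmod 1,
\end{equation}
with $-1/2\le X<1/2$. Across the wall the force jumps by $(K/\pi)\sin\pi R$, which vanishes only for integer $R$. Transport is measured by the mean square change of momentum in an ensemble of orbits, and in the chaotic regimes this is observed to grow as $Dt$. From here on $t$ counts kicks.

\section{Quantum mechanics of the trapped particle}

Let $|n\rangle$, $n\ge1$, be the levels of the well and $\hat n$ the level number operator. The evolution over one period is
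\begin{equation}
U_{\rm well}=e^{-ik\cos(2\pi x/\lambda)}e^{-i\tau\hat n^2},\qquad
k=\frac{\epsilon T_0}{\hbar},\quad \tau=\frac{\pi^2\hbar T_0}{8a^2}.
\end{equation}
Here $K=8k\tau R$, and level $n$ has $|P|=2\tau n/\pi$. We take $\tau/\pi$ irrational throughout. The quantum counterpart of the classical ensemble average is $(2\tau/\pi)^2\Delta(t)$, where
\begin{equation}
\Delta(t)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\sum_{n'\ge1}(n'-n)^2\,|\langle n'|U_{\rm well}^t|n\rangle|^2 .
\label{Delta}
\end{equation}

\subsection{Reduction to a rotor with a corner}

Set $y=\pi(x+a)/2a$ and extend wave functions to odd $2\pi$-periodic functions of $y$, so that $|n\rangle\propto\sin ny$. The kick becomes $e^{-ikV(2y)}$, where $V$ is the even $2\pi$-periodic function
\begin{equation}
V(\theta)=\cos R(\theta-\pi),\qquad 0\le\theta\le2\pi .
\end{equation}
Its derivative jumps by $2R\sin\pi R$ at $\theta=0$. For non-integer $R$ its Fourier coefficients are
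\begin{equation}
V_l=\frac{R\sin\pi R}{\pi(R^2-l^2)} .
\end{equation}
For integer $R$ only $V_{\pm R}=(-1)^R/2$ survive.

The kick changes the wave number by even integers, and $\tau(n+2j)^2=\tau n^2+4\tau nj+4\tau j^2$. We therefore introduce a rotor with angle $\theta=2y$, momentum $p=-i\,d/d\theta$, basis $|j\rangle=e^{ij\theta}$, and
\begin{equation}
F=e^{-ikV(\theta)},\qquad W(\beta)=e^{-i(\beta p+\gamma p^2)},\qquad\gamma=4\tau .
\end{equation}
With $u_t(j;\beta)=\langle j|(FW)^t|0\rangle$, the amplitude of the well for even $n'-n$ is
\begin{equation}
\langle n'|U_{\rm well}^t|n\rangle=e^{-it\tau n^2}\Big[u_t\Big(\frac{n'-n}{2};4\tau n\Big)-u_t\Big(-\frac{n'+n}{2};4\tau n\Big)\Big],
\label{amp}
\end{equation}
and it vanishes for odd $n'-n$.

Since $V$ is Lipschitz, $u_t(\cdot\,;\beta)$ is a continuous periodic function of $\beta$ with values in the Sobolev space $H^1$. The tails of $\sum_jj^2|u_t(j;\beta)|^2$ are thus small uniformly in $\beta$, and the inner sum in (\ref{Delta}) equals $4\sum_jj^2|u_t(j;4\tau n)|^2+o(1)$ as $n\to\infty$. The numbers $4\tau n$ are equidistributed modulo $2\pi$. Hence the limit exists and
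\begin{equation}
\Delta(t)=4M(t),\qquad M(t)=\int_0^{2\pi}\frac{d\beta}{2\pi}\sum_jj^2|\langle j|U(\beta)^t|0\rangle|^2 .
\end{equation}
Here we use $U=WF$, which differs from $FW$ by a diagonal conjugation.

\subsection{Ensemble averages as traces}

Let $S=e^{i\theta}$, and let $\cA$ be the algebra of bounded, measurable, $2\pi$-periodic families of operators satisfying $S^{-1}Y(\beta)S=Y(\beta+2\gamma)$. Bounded functions of $\theta$ belong to $\cA$. Define
\[
\tr Y=\int_0^{2\pi}\frac{d\beta}{2\pi}\langle0|Y(\beta)|0\rangle .
\]
Inserting $\sum_j|j\rangle\langle j|$ and shifting $\beta$ in each term gives $\tr YY'=\tr Y'Y$. Because $S^{-1}U(\beta)S=e^{-i(\beta+\gamma)}U(\beta+2\gamma)$, the map $\alpha(Y)=U^{-1}YU$ acts on $\cA$, and the same computation shows that it preserves the trace. Thus $\cA$ is a von Neumann algebra with a finite trace, the trace per unit length used for disordered solids \cite{bellissard}.

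Besides the operator norm $\|Y\|$ we need $\|Y\|_2=(\tr Y^\dagger Y)^{1/2}$ and $\|Y\|_1=\sup_{\|Y'\|\le1}|\tr YY'|$. They satisfy $\|YY'\|_1\le\|Y\|_2\|Y'\|_2$. For functions of $\theta$ they are the usual norms for $d\theta/2\pi$.

Write $p_s=U^{-s}pU^s$ for the momentum after $s$ kicks, $f=p_1-p=-kV'$ for the force, and $f_s=\alpha^s(f)$. The differences $p_s-p_r=\sum_{r\le u<s}f_u$ belong to $\cA$, and
\[
\|p_s-p_r\|_2^2=M(|s-r|).
\]
In particular $\sqrt M$ is subadditive. Put
\begin{equation}
m(t)=\max_{0\le s\le t}M(s),\qquad \rho(t)=\sqrt{m(t)}+\sum_{s=1}^t\frac{\sqrt{m(s)}}{s}.
\end{equation}
Then $m(Lt)\le L^2m(t)$ for integer $L$. Averaging $M(s)\le2M(r)+2M(|s-r|)$ over $1\le r\le t$ gives
\begin{equation}
m(t)\le\frac6t\sum_{s=1}^tM(s).
\label{avg}
\end{equation}

An element of $\cA$ is determined by its Fourier coefficients, defined by $\langle j|Y(\beta)|0\rangle=\sum_A\hat Y(j,A)e^{iA\beta}$. We call $Y$ a polynomial if finitely many are nonzero. The derivations $\nabla Y=i[p,Y]$ and $\partial Y=dY/d\beta$ multiply $\hat Y$ by $ij$ and $iA$ respectively. The automorphisms
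\[
(\sigma_{\xi,\eta}Y)(\beta)=e^{i\xi p}Y(\beta+\eta)e^{-i\xi p}
\]
multiply it by $e^{i(j\xi+A\eta)}$ and preserve the trace. If $\Phi$ is smooth and compactly supported, multiplication of $\hat Y$ by $\Phi(j/w,A/wT)$ is the operation
\begin{equation}
Y\mapsto\int\kappa(\xi,\eta)\,\sigma_{\xi/w,\,\eta/wT}(Y)\,d\xi\,d\eta ,
\label{mult}
\end{equation}
where $\kappa$ is the Fourier transform of $\Phi$. It is bounded in all three norms, uniformly in $w$ and $T$.

\subsection{Identities for the averaged dynamics}

Without kicks, a function of $\theta$ evolves after $s$ steps into an operator whose coefficients lie on the line $A=sj$, as in the Fourier space description of the classical map \cite{rechester}. The first lemma bounds the departure from this line by the momentum spread.

Let $\bar p_s$ be the mean of $p_1,\dots,p_s$ for $s>0$, and the mean of $p_{s+1},\dots,p_0$ for $s<0$. Put $D_s=p-\bar p_s\in\cA$. An interval will always mean a set of consecutive integers.

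\begin{lemma}\label{L1}
(a) Let each of $B,Y$ be a polynomial or a bounded function of $\theta$, Lipschitz in the case of $Y$. For $s\ne0$,
\begin{equation}
\tr\big(\alpha^s(B)\nabla Y\big)=i\tr\big(Y[\alpha^s(B),D_s]\big)+\frac1s\tr\big(\alpha^s(\partial B)Y+\alpha^s(B)\partial Y\big).
\label{ident}
\end{equation}
(b) Suppose that the sum of $\alpha^s(B)$ over any interval of at most $t$ points has $\|\cdot\|_2\le G$. For an interval $I$ in $[1,t]$ or $[-t,-1]$,
\begin{equation}
\Big\|\sum_{s\in I}[\alpha^s(B),D_s]\Big\|_1\le2G\rho(t).
\label{abel}
\end{equation}
(c) For a bounded function $g(\theta)$,
\begin{equation}
\big\|\sigma_{\xi,\eta}\alpha^s(g)-\alpha^s\big(g(\cdot+\xi+s\eta)\big)\big\|_1\le2(|\xi|+|s\eta|)\sqrt{m(|s|)}\,\|g\|_2 .
\label{ray}
\end{equation}
\end{lemma}

\begin{proof}
(a) From $dU/d\beta=-ipU$ we get $dU^s/d\beta=-isU^s\bar p_s$ on $H^1$, for either sign of $s$. Therefore
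\[
\partial\alpha^{-s}(Y)=\alpha^{-s}\big(\partial Y-is[\bar p_s,Y]\big).
\]
The trace of $\partial(B\alpha^{-s}(Y))$ is the integral of a derivative over a period, so it vanishes. Substituting $i[\bar p_s,Y]=\nabla Y-i[D_s,Y]$ and using cyclicity gives (\ref{ident}).

(b) We have $\|D_s\|_2\le\sqrt{m(|s|)}$. If $s'$ is the neighbour of $s$ nearer to zero, then $\|D_s-D_{s'}\|_2\le\sqrt{m(|s|)}/|s|$. Summation by parts gives (\ref{abel}).

(c) Put $b=\xi+s\eta$ and
\[
\Omega_\nu=e^{i\nu\xi p}\,U(\beta+\nu\eta)^{-s}e^{-i\nu bp}\,U(\beta)^s,\qquad0\le\nu\le1 .
\]
These unitaries lie in $\cA$, since the phases produced by conjugation with $S$ cancel. Moreover $\sigma_{\xi,\eta}\alpha^s(g)=\Omega_1\alpha^s(g(\cdot+b))\Omega_1^\dagger$. We have $\Omega_0=1$ and
\[
\frac{d\Omega_\nu}{d\nu}=i\,\sigma_{\nu\xi,\nu\eta}\big(\xi(p-p_s)+s\eta(\bar p_s-p_s)\big)\Omega_\nu .
\]
Thus $\|\Omega_1-1\|_2\le(|\xi|+|s\eta|)\sqrt{m(|s|)}$, and (\ref{ray}) follows.
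\end{proof}

\section{Results}

\subsection{Growth of the momentum spread}

Let $\bar\Delta(t)=t^{-1}\sum_{s=1}^t\Delta(s)$.

\begin{theorem}\label{T1}
Let $R$ be a non-integer, $k\ne0$, and $\tau/\pi$ irrational. There is $c>0$ for which the following hold.
\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{t\to\infty}\Delta(t)/t^{1/2}\ge c$.
\item[(ii)] $\bar\Delta(t)\ge c\,t^{1/5}/\ln t$ for all large $t$.
\item[(iii)] If $\Delta(t)=O(t^{11/20})$, then $\bar\Delta(t)\ge c\,t^{1/2}/(\ln t)^{5/2}$ for all large $t$.
\end{enumerate}
\end{theorem}

Part (iii) says that the exponent $1/2$ is a lower bound at all times, unless a larger exponent is reached along a subsequence.

The derivative $f'$ of the force contains a delta function at the wall. We split $f'$ into frequency bands. Lemmas \ref{L2} and \ref{L3} show that slow spreading makes the time average of each band small in $\|\cdot\|_1$. Lemma \ref{L4} shows that they cannot all be small, because a delta function occupies too few states. Below, $C$ and $c$ denote positive constants independent of the scales $w,T,t$.

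Let $w\ge2$ and $T\ge1$ be powers of two. Let $\cC$ be the set of polynomials $Y$ with $\|Y\|\le1$ and
\[
\hat Y(j,A)=0\quad\mbox{unless}\quad w/2\le|j|\le2w,\quad|A|\le4wT .
\]
This set is closed under adjoints. By (\ref{mult}) there is an absolute constant $C_0\ge1$ such that $\nabla Y/w$, $w\nabla^{-1}Y$ and $\partial Y/wT$ belong to $C_0\cC$ whenever $Y\in\cC$. Fix an integer $C_1\ge4C_0^2$ and put $s_1=C_1T$.

\begin{lemma}\label{L2}
For $t\ge s_1$ and $Y\in\cC$, with $\rho=\rho(t)$,
\[
\Big|\sum_{|s|<s_1}\tr(f_s\nabla Y)\Big|\le C\big(\rho^2+w\rho\sqrt{T/t}\big).
\]
\end{lemma}

\begin{proof}
Let $\cG$ be either $\{f\}$ or $\cC$. Define
\[
G=\sup\Big\|\sum_{s\in I}\alpha^s(B)\Big\|_2,\qquad
\Theta=\sup\Big|\sum_{s\in I'}\tr\big(\alpha^s(B)Y\big)\Big| .
\]
The suprema run over $B\in\cG$, $Y\in\cC$, intervals $I$ of at most $t$ points, and intervals $I'$ contained in $[s_1,t]$ or $[-t,-s_1]$. Both are finite.

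Write $Y=\nabla\tilde Y$ with $\tilde Y\in(C_0/w)\cC$, and sum (\ref{ident}) for $B,\tilde Y$ over $I'$. By (\ref{abel}) the commutators contribute at most $2C_0G\rho/w$. Next, $\partial B$ is zero or belongs to $C_0wT\cG$, and $\partial\tilde Y\in C_0^2T\cC$. Since $1/|s|$ is decreasing, Abel's inequality bounds each of the other two sums by $C_0^2T\Theta/s_1\le\Theta/4$. Therefore
\begin{equation}
\Theta\le4C_0G\rho/w .
\label{Theta}
\end{equation}

For $\cG=\{f\}$ we have $G\le\rho$, so $\Theta\le C\rho^2/w$. For $\cG=\cC$, expanding the square gives $G^2\le2t(s_1+\Theta)$. Together with (\ref{Theta}) this yields $G\le C(\sqrt{tT}+t\rho/w)$. Consequently, for $Y\in\cC$,
\[
\Big|\sum_{|s|<t}\Big(1-\frac{|s|}t\Big)\tr(f_sY)\Big|
=\frac1t\Big|\tr\Big((p_t-p)\sum_{u=0}^{t-1}\alpha^u(Y)\Big)\Big|
\le C\Big(\rho\sqrt{T/t}+\frac{\rho^2}{w}\Big).
\]
By Abel's inequality and the case $\cG=\{f\}$, the terms with $|s|\ge s_1$ on the left contribute at most $C\rho^2/w$. Removing the weights from the remaining terms costs at most
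\[
\frac1t\Big\|\sum_{|s|<s_1}|s|f_s\Big\|_2\le\frac{2s_1\rho}{t}\le C\rho\sqrt{T/t}.
\]
Apply the resulting bound to $\nabla Y/C_0w\in\cC$.
\end{proof}

Fix a smooth even function $0\le\varphi\le1$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Let $f^{(w)}$ be obtained by multiplying the $j$th Fourier coefficient of $f$ by $\varphi(j/w)$. Define the bands and the time averages by
\[
b_w=\big(f^{(w)}-f^{(w/2)}\big)',\qquad
E_T=\frac{\sum_s\varphi(s/T)\,\alpha^s}{\sum_s\varphi(s/T)} .
\]
Since $f$ has bounded variation,
\begin{equation}
\|b_w\|_1\le C,\quad\|f-f^{(w)}\|_1\le\frac Cw,\quad\|f-f^{(w)}\|_2\le\frac C{\sqrt w},\quad\|(f^{(w)})'\|_2\le C\sqrt w .
\label{BV}
\end{equation}
The last three bounds hold for all real $w\ge1$.

\begin{lemma}\label{L3}
For $t\ge C_1T$,
\begin{equation}
\|E_Tb_w\|_1\le C\left[\frac{\sqrt{1+m(T)}}{w^{1/3}}+\frac{\rho(t)^2}{T}+\frac{w\rho(t)}{\sqrt{tT}}\right].
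\label{band}
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=1+m(s_1)\le C(1+m(T))$ and $q=\mu^{3/2}/w$. If $q\ge1$ the claim follows from (\ref{BV}). Otherwise let $w'=2wq^{-1/3}$ and $g=f^{(w')}$. Then
\begin{equation}
\frac{w}{w'}+\sqrt{\frac{\mu}{w'}}+\frac{\sqrt{\mu w'}}{w}\le Cq^{1/3}.
\label{errs}
\end{equation}

Let $\Pi$ be the multiplier $[\varphi(j/w)-\varphi(2j/w)]\,\varphi(A/jT)$, which has the form (\ref{mult}) with an even kernel. On the line $A=sj$ it equals $\varphi(s/T)$ times the multiplier that defines $b_w$. Integrating (\ref{ray}) for $g'$ against the kernel, and using $w'\ge2w$, we obtain
\[
\|\Pi\alpha^s(g')-\varphi(s/T)\alpha^s(b_w)\|_1\le C\sqrt{\mu w'}/w,\qquad|s|<s_1 .
\]
Take any $Y_0$ with $\|Y_0\|\le1$ and put $Y=\Pi Y_0\in C\cC$. Then
\begin{equation}
\sum_s\varphi(s/T)\tr\big(\alpha^s(b_w)Y_0\big)=\sum_{|s|<s_1}\tr\big(\alpha^s(g')Y\big)+O(Tq^{1/3}).
\label{step1}
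\end{equation}
Now $\nabla\alpha^s(g)=\alpha^s(g')+i[p-p_s,\alpha^s(g)]$. Pair this with $Y$, move $\nabla$ onto $Y$, and replace $g$ by $f$. By (\ref{BV}) and (\ref{errs}),
\begin{equation}
\tr\big(\alpha^s(g')Y\big)=-\tr(f_s\nabla Y)-i\tr\big(Y[p-p_s,f_s]\big)+O(q^{1/3}).
\label{step2}
\end{equation}
Lemma \ref{L2} bounds the sum of the first terms on the right. It remains to treat the commutators.

For $|r|,|s|<s_1$ we claim that
\begin{equation}
|\tr(Yf_rf_s)|\le C\sqrt\mu/w .
\label{pair}
\end{equation}
Indeed, (\ref{ray}) and the bounded variation of $f$ give $\|\sigma_{\xi,0}f_s-f_s\|_1\le C|\xi|\sqrt\mu$. As $f$ is bounded, the same estimate holds for the product $f_rf_s$. The support of $\hat Y$ allows us to write $Y=\int\kappa_0(\xi)\sigma_{\xi/w,0}(Y)\,d\xi$, with a fixed rapidly decreasing $\kappa_0$ of integral zero. Moving $\sigma$ onto $f_rf_s$ proves (\ref{pair}).

Divide $|s|<s_1$ into at most $2s_1/u+1$ intervals of at most $u$ points. If $s'$ is the first point of the interval containing $s$, then
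\[
[p-p_s,f_s]=[p-p_{s'},f_s]-\sum_{s'\le r<s}[f_r,f_s].
\]
The first commutator, summed over one interval, has $\|\cdot\|_1\le Cm(s_1)$. Using (\ref{pair}) for the others,
\[
\Big|\sum_{|s|<s_1}\tr\big(Y[p-p_s,f_s]\big)\Big|\le C\Big(\frac{T\mu}{u}+\rho(t)^2+\frac{Tu\sqrt\mu}{w}\Big).
\]
With $u=\lceil\mu^{1/4}w^{1/2}\rceil$ this is at most $C(Tq^{1/2}+\rho(t)^2)$. Insert these bounds into (\ref{step1}) and (\ref{step2}), divide by $\sum_s\varphi(s/T)\ge T$, and take the supremum over $Y_0$.
\end{proof}

The next lemma is the only step in which $R$ must be a non-integer. All sums over $w$ run over powers of two.

\begin{lemma}\label{L4}
Suppose $k\sin\pi R\ne0$. There are $c_1\in(0,1)$ and $c_2>0$ such that, for powers of two $w_0,T,d$ with $w_0T\le c_1d$, and for any powers of two $T_w\le T$,
\begin{equation}
\sum_{w_0<w\le d}\|E_{T_w}b_w\|_1\ge c_2 .
\label{rank}
\end{equation}
\end{lemma}

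\begin{proof}
The product $E=E_1E_2E_4\cdots E_T$ is an average of the $\alpha^s$ with $|s|\le4T$. Its factors commute and are contractions for $\|\cdot\|_1$. So the left side of (\ref{rank}) is at least $\|E(f^{(d)}-f^{(w_0)})'\|_1$.

The distribution $f'$ is $-2kR\sin\pi R\,\delta(\theta)$ plus a bounded function. Therefore
\[
(f^{(d)}-f^{(w_0)})'=-2kR\sin\pi R\;K_d+B,\qquad\|B\|\le Cw_0,
\]
where $K_d(\theta)=(2\pi)^{-1}\sum_j\varphi(j/d)e^{ij\theta}$ and $\tr K_d=1/2\pi$. By Poisson summation there is a fixed $L$ such that the indicator $\chi$ of $|\theta|\le L/d$ satisfies $\|(1-\chi)K_d\|_1\le1/4\pi$.

Let $Q\in\cA$ be the projection onto the closed span of the ranges of $\alpha^s(\chi)$, $|s|\le4T$. A trace is subadditive on spans of projections \cite{takesaki}, so
\[
\tr Q\le(8T+1)\tr\chi\le CT/d .
\]
Since $(1-Q)\alpha^s(\chi)=0$, each $\tr(Q\alpha^s(K_d))$ lies within $1/4\pi$ of $1/2\pi$. Hence
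\[
\big|\tr\big(QE(f^{(d)}-f^{(w_0)})'\big)\big|\ge\frac{|kR\sin\pi R|}{2\pi}-\frac{Cw_0T}{d}.
\]
Choose $c_1$ small enough that the second term is at most half the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{avg}) it is enough in (ii) and (iii) to bound $\mu=1+m(t)$ from below. Note that $\mu\le Ct^2$ and $\rho(t)\le C\sqrt\mu\ln t$ for large $t$.

For (ii), choose the least powers of two satisfying
\[
w_0\ge C_2\mu^{3/2},\qquad T\ge C_2\mu(\ln t)^3,\qquad d\ge w_0T/c_1,
\]
where $C_2$ is a large constant. If $t<C_1T$, the claim is immediate. Otherwise insert (\ref{band}) into (\ref{rank}) with every $T_w=T$. There are $O(\ln t)$ values of $w$. The first and second terms of (\ref{band}) therefore sum to at most $CC_2^{-1/3}$ and $CC_2^{-1}$. For large $C_2$ this forces $d\rho(t)/\sqrt{tT}\ge c$. Thus $t\le Cw_0^2T\rho(t)^2\le C\mu^5(\ln t)^5$, which proves (ii).

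For (i) and (iii) we may assume $m(s)=O(s^{11/20})$, and so $\rho(s)=O(s^{11/40})$. For $w\le T^{5/6}$, let $T_w$ be the largest power of two not exceeding $w^{6/5}$, and use (\ref{band}) with final time $w^2$. Its three terms are $O(w^{-1/300})$, $O(w^{-1/10})$ and $O(w^{-1/20})$. For $w>T^{5/6}$ take $T_w=T$. The first term is again $O(w^{-1/300})$.

Fix $w_0$ so large that these contributions, summed over $w>w_0$, are below $c_2/2$, and that $w_0^2\ge C_1w_0^{6/5}$. Then fix the ratio $d/T\ge w_0/c_1$. Lemma \ref{L4} now gives, for all large $T$ and any choice of times $t_w\ge C_1T$,
\begin{equation}
\sum_{T^{5/6}<w\le d}\left[\frac{\rho(t_w)^2}{T}+\frac{w\rho(t_w)}{\sqrt{t_wT}}\right]\ge c .
\label{final}
\end{equation}

If (i) fails, then $\rho(s)=o(s^{1/4})$. With $t_w=wT$, the left side of (\ref{final}) is
\[
o(1)\sum_{w\le d}\big[(w/T)^{1/2}+(w/T)^{3/4}\big].
\]
This tends to zero as $T\to\infty$ because $d/T$ is fixed, which is a contradiction.

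For (iii), take $t_w=t$ and let $T$ be the least power of two above $C_2\mu(\ln t)^3$. Our assumption ensures $t\ge C_1T$ for large $t$. The first terms of (\ref{final}) sum to at most $C/C_2$. For large $C_2$ we conclude that $t\le CT\rho(t)^2\le C\mu^2(\ln t)^5$.
\end{proof}

The bounds on $M$ used no property of $\gamma$. They also used no property of $V$ except that it is continuous, periodic and $C^2$ on $[0,2\pi]$, with a corner at $\theta=0$. They therefore apply equally to the quasimomentum average for the quantum sawtooth map on the cylinder.

\subsection{Weak fields}

For weak fields the dependence on time and on $R$ can be found exactly. Let $J_0$ be the Bessel function.

\begin{theorem}\label{T2}
For every $R>0$, irrational $\tau/\pi$ and $z>0$,
\begin{equation}
\lim_{k\downarrow0}\frac{\Delta(\lfloor z/k\rfloor)}{k}=\Phi_R(z)=8\sum_{l\ge1}l^2V_l^2\int_0^zJ_0(2V_lz')\,dz' .
\label{weak}
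\end{equation}
As $z\to\infty$, $\Phi_R(z)\to2R^2$ for integer $R$, while for non-integer $R$
\begin{equation}
\Phi_R(z)\sim\frac{4\,\Gamma(1/4)}{\Gamma(3/4)}\left(\frac{R|\sin\pi R|}{\pi}\right)^{3/2}z^{1/2}.
\label{sqrt}
\end{equation}
\end{theorem}

\begin{proof}
Put $t=\lfloor z/k\rfloor$ and write $\Sigma B=\sum_{s=0}^{t-1}\alpha^s(B)$, so that $M(t)=\|\Sigma f\|_2^2$. We divide $f=-ik\sum_llV_lS^l$ into three parts.

{\it High harmonics.} For a Lipschitz function $v$, let $G$ be the largest $\|\cdot\|_2$ norm of a sum of at most $u$ consecutive terms $\alpha^s(v')$. Equations (\ref{ident}) and (\ref{abel}), with $B=v'$ and $Y=v$, give $G^2\le u(\|v'\|_2^2+4\|v\|G\rho(u))$. Hence
\begin{equation}
G\le\sqrt u\,\|v'\|_2+4u\|v\|\rho(u).
\label{apriori}
\end{equation}
First take $v=-kV$, for which $G=\sqrt{m(u)}$. Let $N_*$ be the maximum of $\sqrt{m(u)/u}$ over $1\le u\le1/24k$. In that range $\rho(u)\le3N_*\sqrt u$, so (\ref{apriori}) gives $N_*\le2\|f\|_2$. Subadditivity then yields $m(u)\le C_zk^2u$ for $u\le t$, and $\rho(t)\le C_z\sqrt k$.

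Next let $v$ be the part of $-kV$ with $|l|>L$. It has $\|v\|\le Ck/L$ and $\|v'\|_2\le Ck/\sqrt L$, and (\ref{apriori}) gives
\begin{equation}
\|\Sigma v'\|_2\le C_z\sqrt{k/L}.
\label{high}
\end{equation}

{\it Nonresonant part.} Let $\vartheta_l=l(\beta+\gamma(2p+l))$, so that $W^{-1}S^lW=S^le^{i\vartheta_l}$. Let $P_l$ project onto the states for which $\vartheta_l$ is within $\Lambda k$ of $2\pi\mathbb Z$. With sums over $0<|l|\le L$, define
\[
h=-ik\sum lV_lS^lP_l,\qquad B=-ik\sum lV_lS^l\frac{1-P_l}{e^{i\vartheta_l}-1}.
\]
Then $f=v'+h+(W^{-1}BW-B)$. The operator $h$ is Hermitian, with $\|h\|\le C_Lk$. As $\vartheta_l$ is uniformly distributed modulo $2\pi$, we have $\|B\|_2^2\le C_Lk/\Lambda$. Also $\|\alpha(B)-W^{-1}BW\|_2\le2k\|B\|_2$. The sum therefore telescopes up to this error, and
\begin{equation}
\|\Sigma(W^{-1}BW-B)\|_2\le(2+2z)\sqrt{C_Lk/\Lambda}.
\label{nonres}
\end{equation}

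{\it Resonant part.} The vector $h|0\rangle$ vanishes unless $\beta=\beta_0+k\zeta/l$, with $|\zeta|\le\Lambda$ and $l(\beta_0+\gamma l)\in2\pi\mathbb Z$. There are $|l|$ such windows for each $l$. Since $\gamma/\pi$ is irrational, the windows are disjoint for small $k$. For the same reason the eigenvalue $1$ of $W_0=W(\beta_0)$ belongs only to the plane spanned by $|0\rangle$ and $|l\rangle$.

Let $P$ project onto this plane, and set
\[
H_l=P(V+\zeta p/l)P=V_0+\begin{pmatrix}0&V_l\\V_l&\zeta\end{pmatrix}.
\]
For $\Psi$ in the plane put $\Psi_s=e^{-iksH_l}\Psi$. Expansion in $k$ gives
\[
U\Psi_s=\Psi_{s+1}-ikW_0(1-P)V\Psi_s+O(k^2).
\]
Truncate $(1-P)V\Psi_s$ to $|j|\le N$, and let $\Xi_s$ be $i(W_0-1)^{-1}W_0$ applied to the truncated vector. Then $\Psi_s+k\Xi_s$ solves the evolution equation with an error $k\,o_{N\to\infty}(1)+O_N(k^2)$ per step. Letting $k\to0$ and then $N\to\infty$ shows that $U^s\Psi=\Psi_s+o(1)$, uniformly for $0\le s\le t$ and $|\zeta|\le\Lambda$.

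On the plane, $PhP=-klV_l\hat\sigma_y$, where $\hat\sigma_y$ is the Pauli matrix. The Hamiltonian $H_l$ rotates it about a perpendicular axis with angular frequency $2\omega$, where $\omega=(V_l^2+\zeta^2/4)^{1/2}$. Since $\tr(h\alpha^s(h))$ is real and even in $s$,
\[
\tr\big(h\alpha^s(h)\big)=k^3\sum_{0<|l|\le L}l^2V_l^2\int_{-\Lambda}^{\Lambda}\frac{d\zeta}{2\pi}\cos(2\omega ks)+o(k^3)
\]
uniformly for $|s|\le t$. Summing over both time indices,
\[
\lim_{k\downarrow0}\frac{\|\Sigma h\|_2^2}{k}=\sum_{0<|l|\le L}l^2V_l^2\int_{-\Lambda}^{\Lambda}\frac{d\zeta}{2\pi}\frac{\sin^2\omega z}{\omega^2}.
\]
By (\ref{high}) and (\ref{nonres}), the limit of $M(t)/k$ is obtained by letting $\Lambda\to\infty$ and then $L\to\infty$. For $V_l\ne0$ the integral over the whole line vanishes at $z=0$. The substitution $\zeta=2|V_l|\sinh x$ shows that its $z$ derivative is
\[
\frac1\pi\int_{-\infty}^{\infty}\sin(2|V_l|z\cosh x)\,dx=J_0(2V_lz),
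\]
by the Mehler--Sonine formula \cite{watson}. This proves (\ref{weak}).

Finally put $\mathcal J(x)=\int_0^xJ_0$, so that $\Phi_R(z)=4\sum_{l\ge1}l^2|V_l|\mathcal J(2|V_l|z)$. We have $|\mathcal J(x)|\le C\min(1,x)$ and $\mathcal J(\infty)=1$, which settles integer $R$. Otherwise $l^2|V_l|\to b=R|\sin\pi R|/\pi$. Setting $l=x\sqrt{2bz}$, dominated convergence gives
\[
\Phi_R(z)\sim4b\sqrt{2bz}\int_0^\infty\mathcal J(x^{-2})\,dx=4b\sqrt{2bz}\int_0^\infty\frac{J_0(x)}{\sqrt x}\,dx .
\]
The last integral equals $2^{-1/2}\Gamma(1/4)/\Gamma(3/4)$ \cite{watson}.
\end{proof}

The coefficient in (\ref{sqrt}) vanishes at integer $R$ and peaks near half-integers, like the delocalization measured in Ref.~\cite{sls}. Theorem \ref{T2} also shows that no lower bound $\bar\Delta(t)\ge ck(kt)^\nu$ with $\nu>1/2$ can hold for all small $k$ and all large $kt$.

\subsection{Eigenstates}

\begin{theorem}\label{T3}
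Let $R$ be a non-integer, $k\ne0$, and $\tau/\pi$ irrational.
\begin{enumerate}
\item[(i)] Suppose $U_{\rm well}$ has an orthonormal eigenbasis $\psi_i$. For any real centres $n_i$, the widths $\ell_i=\|(\hat n-n_i)\psi_i\|$ satisfy
\[
\limsup_{N\to\infty}\frac1N\sum_{n_i\le N}\ell_i^2=\infty .
\]
\item[(ii)] No eigenstate satisfies $|\langle n|\psi\rangle|\le Ce^{-cn}$ with $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose $\sum_{n_i\le N}\ell_i^2\le C_3N$ for all $N$. Fix $t$, put $B=[\hat n,U_{\rm well}^t]$, and let $\Pi_N$ project onto $n\le N$. The eigenvalue equation gives $\|B^\dagger\psi_i\|\le2\ell_i$. In the Hilbert--Schmidt norm,
\[
N\Delta(t)+o(N)=\|B\Pi_N\|_{\rm HS}^2=\sum_i\|\Pi_NB^\dagger\psi_i\|^2 .
\]
States with $n_i\le4N$ contribute at most $16C_3N$.

For the others, $\|\Pi_{2N}\psi_i\|\le2\ell_i/n_i$, and $\sum_{n_i>4N}\ell_i^2/n_i^2=O(1/N)$ by dyadic summation. Splitting $\psi_i$ at level $2N$, we see that they contribute at most
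\[
O(1/N)\,\|B\Pi_N\|_{\rm HS}^2+2\|(1-\Pi_{2N})B\Pi_N\|_{\rm HS}^2 .
\]
This is $o(N)$, by the uniform smallness of the tails in (\ref{amp}). Hence $\Delta(t)\le16C_3$ for all $t$, contrary to Theorem \ref{T1}.

(ii) Exponential decay would make $\psi$ and $\phi=e^{-i\tau\hat n^2}\psi$ odd real analytic functions of $y$ on the whole line. The eigenvalue equation
\[
e^{-ik\cos(2Ry-\pi R)}\phi(y)=e^{-i\mathcal E}\psi(y)
\]
would then extend from $0<y<\pi$ to all $y$. Comparing it with its reflection under $y\to-y$ gives $\exp(2ik\sin\pi R\,\sin2Ry)=1$ away from the isolated zeros of $\phi$. This is impossible.
\end{proof}

Thus the exponential tails seen in Ref.~\cite{sls} for non-integer $R$ can extend only over a finite range of levels, in agreement with the slower decay reported in Refs.~\cite{hu,liu}.

\section{Summary and Conclusion}

We have shown that any mismatch between the well width and the field wavelength destroys the saturation of ensemble-averaged quantum diffusion. This holds at every nonzero field strength and every nonresonant period. The mean square spread reaches the order $t^{1/2}$ at arbitrarily late times, and its time average grows at least as a power at all large times. In the weak field limit the square root law is exact, with a coefficient proportional to $|kR\sin\pi R|^{3/2}$, while integer $R$ gives saturation.

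These results concern the average over all initial levels, taken before the limit of long times. They do not exclude pure point spectrum, which can coexist with unbounded moments \cite{delrio}. Nor do they decide whether the energy of one particular initial state stays bounded. They do show that, for non-integer $R$, a finite localization length cannot be defined by the mean square width of the eigenstates. Measures that weight the bulk of a state, such as the participation ratio used in Ref.~\cite{sls}, are not affected by this conclusion.

We have not proved a matching upper bound at fixed $k$. The pair counting of the Introduction and Theorem \ref{T2} suggest that $\Delta(t)$ is of order $t^{1/2}$ for typical periods, and this remains open.

\end{document}
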